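# Polynomial Bounds for Hypergraphs with Chromatic Threshold Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Butterfield, Hu, Lenz and Mubayi proved that near $r$-partite hypergraphs satisfying an extendibility condition have chromatic threshold zero. Gishboliner and Wei recently found all $r$-uniform hypergraphs $H$ with threshold zero. For such $H$, an $H$-free hypergraph with minimum degree $\epsilon\binom{n}{r-1}$ has chromatic number bounded in terms of $\epsilon$, but both proofs involve an exponential loss.

We prove that the bound is always polynomial in $1/\epsilon$. If $H$ has $m$ special edges, the exponent is at most $(8r)^{rm}$, and for $r\ge3$ it can be as large as $r^{(r-2)m}/(r-1)$. For the hypergraphs of Balogh et al. we determine the best exponent. It is $d+1$, where $d\ge2$ bounds the number of special edges to which one component extends. Our main tool is a one-sided substitute for weak hypergraph regularity with polynomial bounds.

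## 1 Introduction

An *$r$-graph* $G$, where $r\ge2$, is a family of $r$-subsets of a finite set $V(G)$. We write $\chi(G)$ for the least number of colors in a vertex coloring with no monochromatic edge. A *cycle* of length $k\ge2$ consists of distinct vertices $v_i$ and distinct edges $e_i\supseteq\{v_i,v_{i+1}\}$ for $i\in\mathbb Z_k$. Girth, hyperforests and hypertrees are defined accordingly. Throughout, $0<\epsilon\le1/2$.

**Definition.** An $n$-vertex $r$-graph is *$\epsilon$-dense* if every vertex lies in at least $\epsilon\binom n{r-1}$ edges. An $r$-graph $H$ has *chromatic threshold zero* if, for every $\epsilon$, the $\epsilon$-dense $H$-free $r$-graphs have bounded chromatic number.

Chromatic thresholds originate with Erdős and Simonovits [7]. Thomassen [17] showed that odd cycles of length at least five have threshold zero. Łuczak and Thomassé [15] extended this to near bipartite graphs, and Allen, Böttcher, Griffiths, Kohayakawa and Morris [1] found the threshold of every graph.

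Balogh, Butterfield, Hu, Lenz and Mubayi [4, Theorem 1] carried the theorem of Łuczak and Thomassé over to $r$-graphs. Balogh and Lenz [5] gave a further sufficient condition and a necessary one, and Gishboliner and Wei [9] obtained a characterization.

These results leave open how many colors are needed. The bound in [4] is exponential in a power of $1/\epsilon$. The proof in [9] uses the Frieze–Kannan regularity lemma, whose number of parts is also exponential. We measure the true growth as follows.

**Definition.** The *chromatic exponent* $\kappa(H)$ is the infimum of the reals $\kappa\ge0$ for which there is a $C$ with the following property: for every $\epsilon$, every sufficiently large $\epsilon$-dense $H$-free $r$-graph has chromatic number at most $C\epsilon^{-\kappa}$.

The uniform probability measure on any finite set is denoted by $\mu$, and we call $\mu(A)$ the *density* of $A$. We write $e+v$ for $e\cup\{v\}$.

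## 2 Results

Let $V_1,\dots,V_r$ be a partition of $V(H)$ in which every edge either is *crossing*, meaning that it meets every part, or lies in $V_1$. The edges in $V_1$ are called *special*.

**Definition** ([9]). The partition is an *MTN partition* (for monochromatic tree neighborhoods) if $H[V_1]$ is a hyperforest and there is a coloring $c:V_1\to[r]$ such that

- every special edge receives all $r$ colors;
- for each $x\notin V_1$ and each component $T$ of $H[V_1]$, the vertices of $T$ that share an edge with $x$ all have the same color.

By [9, Theorem 1.7], $H$ has chromatic threshold zero if and only if it has an MTN partition. Our main theorem gives a polynomial bound for this whole class.

**Theorem 1.** *Let $H$ have an MTN partition with $m\ge1$ special edges. There is a $C=C(H)$ such that every $\epsilon$-dense $H$-free $r$-graph $G$ on $n\ge\epsilon^{-C}$ vertices satisfies*
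$$\chi(G)\le C\epsilon^{-(8r)^{rm}}.$$

For smaller $n$ we have $\chi(G)\le n$, and if $m=0$ we may add a disjoint special edge to $H$. With the necessity part of [9], this gives the following.

**Corollary 2.** *An $r$-graph $H$ has chromatic threshold zero if and only if there is a $C$ such that $\chi(G)\le\epsilon^{-C}$ for every $\epsilon$ and every $\epsilon$-dense $H$-free $r$-graph $G$.*

For $r\ge3$ the exponent in Theorem 1 must grow exponentially with $m$.

**Theorem 3.** *For all $r\ge3$ and $m\ge1$, some $r$-graph $H$ has an MTN partition with $m$ pairwise disjoint special edges and satisfies $\kappa(H)\ge r^{(r-2)m}/(r-1)$.*

Thus the largest exponent for $m$ special edges is $2^{\Theta(m)}$ for fixed $r\ge3$. It is $r^{(1+o(1))rm}$ as $r\to\infty$, uniformly in $m$.

The hypergraphs treated in [4] have much smaller exponents. Put $U=V_2\cup\dots\cup V_r$. For $u\in V_1$, let $J(u)$ be the family of sets $e\subseteq U$ with $e+u\in H$. Let $J$ be the $(r-1)$-graph $\bigcup_uJ(u)$ on $U$. A component of $J$ *extends* to $u$ if it contains an edge of $J(u)$.

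**Definition.** The partition is *extendible* if the special edges are pairwise disjoint and no component of $J$ extends to two vertices of one special edge. It has *width at most $d$* if each component extends to vertices of at most $d$ special edges.

Extendibility is the hypothesis of [4, Theorem 1]. That theorem also assumes that $H$ is not $r$-partite and that the partition minimizes the number of special edges. Our upper bound needs neither assumption, and the examples in Theorem 5 satisfy both.

**Theorem 4.** *Let $H$ have an extendible partition of width at most $d$, where $d\ge1$. There is a $C=C(H)$ such that every $\epsilon$-dense $H$-free $r$-graph $G$ on $n\ge\epsilon^{-C}$ vertices satisfies*
$$\chi(G)\le C\epsilon^{-(d+1)}\log^2(1/\epsilon).$$
*If $d=1$, then $\chi(G)\le C\epsilon^{-1}\log(1/\epsilon)$.*

**Theorem 5.** *For all $r,d\ge2$ and $\eta>0$, some $r$-graph $H$ has an extendible partition of width at most $d$ and satisfies $\kappa(H)\ge d+1-\eta$.*

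Section 3 states our tools, and Section 4 derives Theorems 1 and 4 from them. The tools are proved in Section 5. Section 6 contains the constructions, and Section 7 lists open problems.

## 3 Boxes, Trees and Matchings

A *box* is a product of sets. Gishboliner and Wei [9, Lemma 3.7] partition a family of boxes so that exchanging sides within a class barely changes the intersection with a given relation. We ask only that the intersection stay large. This can be achieved with polynomially many classes.

**Theorem 6.** *For every $k\ge1$ there are $c_k,C_k>0$ with the following property. Let $0<\zeta\le1$ and $R\subseteq\Omega_1\times\dots\times\Omega_k$. For each $v$ in a finite set $V$, let $A_v^1\times\dots\times A_v^k$ be a box whose intersection with $R$ has density at least $\zeta$. Then $V$ can be partitioned into at most $C_k\zeta^{-2^{k+2}}$ classes so that*
$$\mu\big(R\cap(A^1_{v_1}\times\dots\times A^k_{v_k})\big)\ge c_k\zeta^{2^k-1}$$
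*whenever $v_1,\dots,v_k$ lie in one class.*

The next lemma passes from single edges to hypertrees.

**Lemma 7.** *Let $T$ be an $r$-uniform hypertree with $e\ge1$ edges, colored so that each edge receives all colors in $[r]$. Let $B$ be an $r$-graph. Suppose that each ordering $(v_1,\dots,v_r)$ of an edge of $B$ is assigned a set $S(v_1,\dots,v_r)\subseteq\Omega$ of density at least $\xi>0$.*

*If $\chi(B)>C(T)/\xi$, then there is an embedding $f$ of $T$ in $B$ such that*
$$\mu\Big(\bigcap S(f(u_1),\dots,f(u_r))\Big)\ge\Big(\frac{\xi}{8r}\Big)^{e+1}.$$
*The intersection is over the edges of $T$, each listed in order of color.*

For Theorem 4 we use a sharper form of the fiber bundle theorem of [4]. Given sets $A_v\subseteq\Omega$, write $A_Y=\bigcap_{v\in Y}A_v$, with $A_\emptyset=\Omega$. A *partial transversal* of disjoint edges is a subset of their union with at most one vertex in each edge.

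**Theorem 8.** *For all positive integers $r,d,m$ with $r\ge2$, there are $c,C>0$ with the following property. Let $B$ be an $r$-graph, and let $\mu(A_v)\ge\epsilon$ for all $v\in V(B)$. If $\chi(B)>C\epsilon^{-d}\log^2(1/\epsilon)$, then $B$ has $m$ disjoint edges such that $\mu(A_Y)\ge c\epsilon^d$ for every partial transversal $Y$ of size at most $d$.*

We also need two standard facts.

**Lemma 9.**

(a) *Let $A\subseteq V^k$ have density $\tau$. Choose $x_{i,j}\in V$ uniformly and independently for $i\in[k]$ and $j\in[t]$. With probability at least $\tau^{t^k}$, all tuples $(x_{1,j_1},\dots,x_{k,j_k})$ lie in $A$.*

(b) *A finite family of sets of density at least $\tau$ has at most $2/\tau$ members, called centers, such that each member meets some center in density at least $\tau^2/4$.*

*Proof.* For (a), apply Jensen's inequality once in each coordinate. For (b), add centers as long as some member has density at least $\tau/2$ outside their union. At the end, every member has density at least $\tau/2$ inside that union. ∎

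## 4 Chromatic number when the threshold is zero

Fix $H$ with an MTN partition; an extendible partition is one such partition. Let $h=|V(H)|$, and let $F$ be the union of the special edges. Let $G$ be $\epsilon$-dense and $H$-free, with $n\ge r^2$ vertices. Implicit constants in this section depend on $H$.

Let $A_v\subseteq V(G)^{r-1}$ be the set of tuples that form an edge with $v$. Then $\mu(A_v)\ge\epsilon/2$.

**Definition.** A *$\tau$-frame at $w\in V(G)$* is an embedding $f$ of $H[F]$ in $G$ such that at least a $\tau$-fraction of the maps $\phi:U\to V(G)$ satisfy
$$\phi(e)+w\in G\ \ (e\in J),\qquad \phi(e)+f(u)\in G\ \ (u\in F,\ e\in J(u)).\tag{1}$$

In a frame, the single vertex $w$ stands for all of $V_1\setminus F$.

**Lemma 10.** *For every $a\ge1$ there is a $C=C(H,a)$ such that, if $n\ge\epsilon^{-C}$, the set $Z$ of vertices with an $\epsilon^a$-frame satisfies $\chi(G[Z])\le C\epsilon^{-1}\log(1/\epsilon)$.*

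*Proof.* Let $N(\phi)$ be the set of vertices $v$ with $\phi(e)+v\in G$ for all $e\in J$. Take $w\in Z$ and its frame $f$. At most a fraction $h^2/n\le\epsilon^a/2$ of all maps $\phi$ are non-injective or meet $f(F)$. Every other map satisfying (1) has $|N(\phi)|<h$. Otherwise we could place $V_1\setminus F$ on unused vertices of $N(\phi)$ and obtain a copy of $H$.

Thus each $w\in Z$ satisfies $w\in N(\phi)$ and $|N(\phi)|<h$ for at least an $\epsilon^a/2$ fraction of the maps. Double counting gives $|Z|\le2h\epsilon^{-a}$.

Put $\rho=\epsilon/(4(|Z|+1)^h)$. Delete from $V(G)^{r-1}$ every set $A_Y$ with $Y\subseteq Z$, $|Y|\le h$ and $\mu(A_Y)<\rho$. Each $A_v$ retains density at least $\epsilon/4$. A random choice therefore gives $O(\epsilon^{-1}\log(|Z|+2))$ remaining points that together meet every $A_v$ with $v\in Z$.

For such a point $\omega$, let $Z_\omega=\{v\in Z:\omega\in A_v\}$. Suppose that $G[Z_\omega]$ contains a copy of $H[V_1]$, with vertex set $Y$. Then $\mu(A_Y)\ge\rho$. By Lemma 9(a), a fraction at least $\rho^{h^{r-1}}>h^2/n$ of the maps $\phi$ send all edges of $J$ into $A_Y$. One of these is injective and avoids $Y$, which gives a copy of $H$.

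An $r$-graph of chromatic number greater than $h+1$ contains every hyperforest on at most $h$ vertices [5, Section 3]. Hence $\chi(G[Z_\omega])\le h+1$, and the lemma follows. ∎

**Proof of Theorem 1.** Let $T_1,\dots,T_t$ be the components of $H[F]$, so $t\le m$. Let $K$ be the complete $(r-1)$-partite $(r-1)$-graph on
$$U_0=\{2,\dots,r\}\times[r]^t,$$
with parts $\{j\}\times[r]^t$. Let $U_{i,c}\subseteq U_0$ consist of the vertices whose vector has $i$th coordinate $c$. For each $i$, the sets $U_{i,1},\dots,U_{i,r}$ partition $U_0$.

For $v\in V(G)$, let $P_v$ be the set of maps $\phi:U_0\to V(G)$ with $\phi(e)+v\in G$ for all $e\in K$. Define $A_v^{i,c}\subseteq V(G)^{U_{i,c}}$ in the same way, using $K[U_{i,c}]$. Then, with Lemma 9(a),
$$P_v\subseteq A_v^{i,1}\times\dots\times A_v^{i,r},\qquad\mu(P_v)\ge\tau_0:=(\epsilon/2)^{r^{(r-1)t}}.\tag{2}$$
Define
$$\zeta_i=\tau_i^2/4,\qquad\xi_i=c_r\zeta_i^{2^r},\qquad\tau_{i+1}=\Big(\frac{\xi_i}{8r}\Big)^{e(T_{i+1})+1},$$
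where $c_r\le1$ comes from Theorem 6.

A map $\phi$ *respects* an embedding $f$ of $T_1\cup\dots\cup T_i$ if, for all $j\le i$ and $u\in V(T_j)$, its restriction to $U_{j,c(u)}$ lies in $A_{f(u)}^{j,c(u)}$. The *level* of $v$ is the largest $i\le t$ for which there is an embedding $f_v$ of $T_1\cup\dots\cup T_i$ such that
$$R_v=\{\phi\in P_v:\phi\text{ respects }f_v\}$$
has density at least $\tau_i$. By (2), every vertex has a level.

*Claim 1:* For some $a=a(H)$, every vertex of level $t$ has an $\epsilon^a$-frame.

*Proof.* Assign to $x\in V_j$, where $j\ge2$, the vertex $\pi(x)=(j,c_1,\dots,c_t)$ of $U_0$. Here $c_i$ is the color of the vertices of $T_i$ that share an edge with $x$, or is arbitrary if there are none. Then $\pi$ maps $J$ into $K$. For $u\in V(T_i)$, it maps $J(u)$ into $K[U_{i,c(u)}]$.

Identify $U$ with a subset of $U_0\times[h]$ so that $\pi$ is the projection. Let $w$ have level $t$. By Lemma 9(a), a random map $U_0\times[h]\to V(G)$ has all its transversal tuples in $R_w$ with probability at least $\tau_t^{h^{|U_0|}}$. This is at least $\epsilon^a$ for a suitable $a$. Each edge of $J$ lies in a transversal, so the restriction of such a map to $U$ satisfies (1). ∎

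*Claim 2:* For $i<t$, the vertices of level $i$ can be colored with $O(\tau_i^{-2^{r+4}})$ colors.

*Proof.* By Lemma 9(b), these vertices fall into at most $2/\tau_i$ groups. Each group has a center $w$ of level $i$ with $\mu(R_w\cap R_v)\ge\zeta_i$ for all its members $v$.

Fix a group. By (2), Theorem 6 applies to $R_w$ and the boxes $\prod_cA_v^{i+1,c}$. It splits the group into $O(\zeta_i^{-2^{r+2}})$ classes. Within each class, every set
$$S(v_1,\dots,v_r)=R_w\cap\big(A_{v_1}^{i+1,1}\times\dots\times A_{v_r}^{i+1,r}\big)$$
has density at least $\xi_i$.

Delete from a class the at most $h$ vertices used by $f_w$. If the rest had chromatic number above $C(T_{i+1})/\xi_i$, Lemma 7 would extend $f_w$ to $T_{i+1}$. The extension would be respected by a subset of $R_w$ of density at least $\tau_{i+1}$, contrary to the level of $w$.

Each class therefore needs $O(1/\xi_i)$ colors. The total is $O(\tau_i^{-1-2^{r+3}-2^{r+1}})$. ∎

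For $e\ge1$ we have $2^{r+1}(e+1)\le2^{(r+2)e}$. It follows that $1/\tau_i=O(\tau_0^{-2^{(r+2)(m-1)}})$ for all $i<t$. By Claim 2, the vertices of level less than $t$ need $O(\epsilon^{-\kappa})$ colors, where
$$\kappa=r^{(r-1)m}\,2^{(r+2)(m-1)+r+4}\le(8r)^{rm}.$$
Claim 1 and Lemma 10 color the remaining vertices. ∎

**Proof of Theorem 4.** Let $m$ be the number of special edges; we may assume $m\ge1$. Put $\tau=c\epsilon^{d+1}$ for a small $c=c(H)>0$. Choose $a=a(H)$ with $\tau^{h^r}\ge\epsilon^a$, and let $Z$ be as in Lemma 10. It remains to color $G-Z$.

Suppose that there are a vertex $w\notin Z$ and disjoint edges $E_1,\dots,E_m$ such that
$$\mu(A_w\cap A_Y)\ge\tau\quad\text{for every partial transversal }Y\text{ with }|Y|\le d.\tag{3}$$
Let $f$ map the special edges onto $E_1,\dots,E_m$. For each component of $J$, the vertices of $F$ to which it extends are mapped to a partial transversal $Y$ of size at most $d$. A random $\phi$ sends this component into $A_w\cap A_Y$ with probability at least $\tau^{h^{r-1}}$. There are at most $h$ components, and these events are independent. Hence $f$ is an $\epsilon^a$-frame at $w$, a contradiction.

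Apply Theorem 8 to $G-Z$ with parameters $d+1$, $m+1$ and $\epsilon/2$. Its conclusion would give (3), with $w$ any vertex of the last edge. Thus $\chi(G-Z)=O(\epsilon^{-d-1}\log^2(1/\epsilon))$.

If $d=1$, apply Lemma 9(b) to the sets $A_v$ with $v\notin Z$ instead. It gives at most $4/\epsilon$ groups. If a group contained $m$ disjoint edges, then (3) would hold with $w$ its center. So each group can be colored with $rm$ colors. ∎

## 5 Coloring with polynomially many colors

**Proof of Theorem 6.** We use induction on $k$. The case $k=1$ is trivial. For $k\ge2$, put
$$\Omega'=\Omega_2\times\dots\times\Omega_k,\qquad A'_v=A_v^2\times\dots\times A_v^k,\qquad R_x=\{y\in\Omega':(x,y)\in R\}.$$
Set $\xi=c_{k-1}(\zeta/8)^{2^{k-1}-1}\le1$, $\lambda=2/\xi$ and $\beta=\zeta\xi/4$. Let $D_v$ be the set of $y\in\Omega'$ for which $\{x\in A_v^1:(x,y)\in R\}$ has density less than $\beta$ in $\Omega_1$. Define
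$$g_v(x)=\mu(R_x\cap A'_v)-\lambda\mu(R_x\cap D_v)=\langle\mathbf 1_{A'_v}-\lambda\mathbf 1_{D_v},\mathbf 1_{R_x}\rangle,$$
with the inner product taken in $L^2(\Omega',\mu)$. The two vectors have norms at most $\lambda$ and $1$.

We have $g_v\le1$ and
$$\mathbb E_x\big[\mathbf 1_{A_v^1}(x)g_v(x)\big]\ge\zeta-\lambda\beta=\zeta/2.$$
Therefore $g_v(x)\ge\zeta/4$ with probability at least $\zeta/4$.

*Claim 1:* There are $K=\lfloor(64\lambda/\zeta^2)^2\rfloor+1$ points $x_i$ such that each $v$ has $g_v(x_i)>\zeta/8$ for some $i$.

*Proof.* Let $\psi$ equal $0$ below $\zeta/8$, equal $1$ above $\zeta/4$, and be linear in between. It is $(8/\zeta)$-Lipschitz, and $\mathbb E_x\psi(g_v(x))\ge\zeta/4$.

Choose independent uniform points $x_i$ and signs $s_i$. The symmetrization and contraction inequalities [16, Lemmas 26.2 and 26.9], followed by Cauchy–Schwarz, give
$$\begin{aligned}\mathbb E\max_v\Big(\mathbb E_x\psi(g_v(x))-\frac1K\sum_i\psi(g_v(x_i))\Big)&\le\frac2K\,\mathbb E\max_v\sum_is_i\psi(g_v(x_i))\\&\le\frac{16}{\zeta K}\,\mathbb E\max_v\sum_is_ig_v(x_i)\\&\le\frac{16\lambda}{\zeta K}\,\mathbb E\Big\|\sum_is_i\mathbf 1_{R_{x_i}}\Big\|_2\le\frac{16\lambda}{\zeta\sqrt K}<\frac\zeta4.\end{aligned}$$
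So for some choice of the points, $\sum_i\psi(g_v(x_i))>0$ for every $v$. ∎

Group the elements $v$ according to a point $x=x_i$ supplied by Claim 1. In the group of $x$,
$$\mu(R_x\cap A_v')\ge\zeta/8\qquad\text{and}\qquad\mu(R_x\cap D_v)\le\xi/2.$$
Partition this group by applying the induction hypothesis to $R_x$ and the boxes $A'_v$.

Let $v_1,\dots,v_k$ lie in one class. Then $R_x\cap(A_{v_2}^2\times\dots\times A_{v_k}^k)$ has density at least $\xi$. Its part outside $D_{v_1}$ has density at least $\xi/2$. By the definition of $D_{v_1}$,
$$\mu\big(R\cap(A^1_{v_1}\times\dots\times A^k_{v_k})\big)\ge\beta\xi/2=\zeta\xi^2/8=c_k\zeta^{2^k-1}$$
for a suitable $c_k\le1$. Finally, $K=O_k(\zeta^{-2^k-2})$ and $2^k+2+2^{k+1}\le2^{k+2}$, which bounds the number of classes. ∎

The next proof uses a fractional version of the covers by sparse digraphs that appear in [9, Lemma 3.6].

**Proof of Lemma 7.** Let $h=|V(T)|$ and $\Delta=8hr^r/\xi$. Assume that $\chi(B)>2r^2\Delta+1$.

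Consider weights $z_{uv}\ge0$ on ordered pairs of distinct vertices such that the pairs inside each edge have total weight at least $1$. We claim that $\max_u\sum_vz_{uv}>\Delta$. Otherwise the pairs of weight at least $r^{-2}$ form a digraph of outdegree at most $r^2\Delta$ with an arc inside every edge of $B$. Its underlying graph has a proper coloring with at most $2r^2\Delta+1$ colors, and this also colors $B$.

Linear programming duality now gives nonnegative weights $x_E$ on edges and $y_v$ on vertices with
$$\sum_Ex_E>\Delta,\qquad\sum_vy_v\le1,\qquad\sum_{E\supseteq\{u,v\}}x_E\le y_v\quad(u\ne v).\tag{4}$$
A random choice gives a partition $W_1,\dots,W_r$ whose crossing edges have total weight $W\ge r^{-r}\Delta=8h/\xi$. Keep only these edges, ordered by the parts. Let $x(v)$ be their total weight at $v$.

For $\omega\in\Omega$, let $B_\omega$ consist of the edges $E$ with $\omega\in S(E)$. Its average weight is at least $\xi W$. So it has weight at least $\xi W/2$ for at least a $\xi/2$ fraction of the points $\omega$.

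For such an $\omega$, repeatedly delete all edges at a vertex $v$ whose current weight is positive but less than $\xi x(v)/(8r)+hy_v$. This removes weight at most $\xi W/8+h\le\xi W/4$. The remaining hypergraph $B'_\omega$ has weight at least $\xi W/4$.

Order the edges of $T$ so that each after the first meets the union of the earlier ones in exactly one vertex. Independently of $\omega$, define a random homomorphism that sends color $c$ into $W_c$. Choose the image of the first edge with probability proportional to $x_E$. Choose each later image in the same way among the edges through the vertex already determined.

The first image lies in $B'_\omega$ with probability at least $\xi/4$. Suppose that all images so far lie in $B'_\omega$. By (4) and the deletion rule, with probability at least $\xi/(8r)$ the next image lies in $B'_\omega$ and avoids all other vertices already used.

Averaging over $\omega$, we find an embedding that lies in $B_\omega$ for a set of points of density at least
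$$\frac\xi2\cdot\frac\xi4\Big(\frac\xi{8r}\Big)^{e-1}\ge\Big(\frac\xi{8r}\Big)^{e+1}.\qquad∎$$

To prove Theorem 8 we combine the minimax theorem with a net, following Alon and Kleitman [3]. Nets with a margin were applied to coloring by Bourneuf, Charbit and Thomassé [6].

**Definition.** A *test* is a triple $(Q,\theta,\delta)$, where $Q$ is a probability distribution on subsets of $\Omega$. A set $A$ *passes* the test if $Q\{T:\mu(A\cap T)<\theta\}\le\delta$. It *nearly passes* if $Q\{T:\mu(A\cap T)<\theta/8\}\le3\delta$.

**Lemma 11.** *Let $\mathcal A$ be a family of sets of density exactly $\epsilon$. Let $0<\theta_*\le\epsilon$ and $\delta_*>0$. Suppose that a random test takes finitely many values, all with $\theta\ge\theta_*$ and $\delta\ge\delta_*$. If every $A\in\mathcal A$ passes it with probability at least $\epsilon/4$, then there are $O_{\delta_*}(\theta_*^{-1}\log^2(1/\theta_*))$ of these values such that every $A\in\mathcal A$ nearly passes one of them.*

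**Proof of Theorem 8.** Decrease $\epsilon$ to the reciprocal of an integer, replace each point by $1/\epsilon$ copies, and shrink the sets. We may then assume that $\mu(A_v)=\epsilon$ for all $v$. Put
$$s=(r+1)^m,\qquad\delta_i=(6s)^{i-m}/2,\qquad\theta_i=8^{-i}\delta_0\epsilon^d/2.$$
Suppose that the conclusion fails with $c\epsilon^d=\theta_m$. Call a test with $\theta\ge\theta_m$ and $\delta\ge\delta_0$ *cheap* if the vertices whose sets nearly pass it can be colored with $rm$ colors.

*Claim 1:* For every distribution $P$ on $V(B)$, some cheap test is passed with $P$-probability at least $\epsilon/4$.

*Proof.* We condition on a point, as in dependent random choice [8]. Let $p(\omega)=P\{v:\omega\in A_v\}$, and let $P_\omega$ be $P$ conditioned on this event. Let $b(\omega)$ be the probability that the sets of $d$ independent samples from $P_\omega$ intersect in density less than $\theta_0$. Then
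$$\mathbb E[p^db]\le\theta_0,\qquad\mathbb E[p^d\mathbf 1_{p\ge\epsilon/2}]\ge\epsilon^d-(\epsilon/2)^d\ge\epsilon^d/2.$$
So we can fix $\omega$ with $p(\omega)\ge\epsilon/2$ and $b(\omega)\le\delta_0$.

Let $w_1,w_2,\dots$ be independent samples from $P_\omega$. Call disjoint edges $E_1,\dots,E_i$ *good* if every partial transversal $Y$ of size at most $d$ satisfies
$$\mathbb P\big[\mu(A_Y\cap A_{w_1}\cap\dots\cap A_{w_{d-|Y|}})<\theta_i\big]\le\delta_i.\tag{5}$$
The empty sequence is good. Since $\delta_m<1$, a good sequence of length $m$ would give the conclusion of the theorem. So there is a good sequence of length $i<m$ with no good extension.

Choose uniformly a partial transversal $Y$ with $|Y|\le d-1$; there are at most $s$ of them. Let $Q$ be the distribution of $A_Y\cap A_{w_1}\cap\dots\cap A_{w_{d-1-|Y|}}$. By (5) and Markov's inequality, the test $(Q,\theta_i,2\delta_i)$ is passed with $P_\omega$-probability at least $1/2$. Hence it is passed with $P$-probability at least $\epsilon/4$.

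Suppose that this test is not cheap. Then the vertices that nearly pass it span an edge $E_{i+1}$ disjoint from the earlier ones. For $v\in E_{i+1}$ we have $Q\{T:\mu(A_v\cap T)<\theta_{i+1}\}\le6\delta_i$. Conditioned on any value of $Y$, this probability is at most $6s\delta_i=\delta_{i+1}$. So $E_1,\dots,E_{i+1}$ is good, a contradiction. ∎

There are only finitely many possible sets of passing vertices. The minimax theorem therefore gives a finitely supported random cheap test that every $A_v$ passes with probability at least $\epsilon/4$. Lemma 11 yields $\chi(B)=O(\epsilon^{-d}\log^2(1/\epsilon))$. ∎

It remains to prove Lemma 11. We use the double sampling method of Haussler and Welzl [10], and count patterns with Littlestone's multiplicative updates [14].

**Proof of Lemma 11.** An *update on $T$* doubles or halves a probability measure on $T$ and then normalizes it. Put $k=\lfloor8(\epsilon/\theta_*)\ln(1/\epsilon)\rfloor$.

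*Claim 1:* Let $A\in\mathcal A$, and take a list of pairs $(T,\theta)$ with $\theta\ge\theta_*$. At most $k$ updates on listed sets turn $\mu$ into a measure $\nu$ such that every listed pair satisfies
$$\mu(A\cap T)\ge\theta\ \Rightarrow\ \nu(T)\ge\frac\theta{2\epsilon},\qquad\mu(A\cap T)<\frac\theta8\ \Rightarrow\ \nu(T)<\frac\theta{2\epsilon}.$$

*Proof.* Let $\Phi$ be the average of $\ln(\nu(\omega)/\mu(\omega))$ over $\omega\in A$. Initially $\Phi=0$, and Jensen's inequality shows that always $\Phi\le\ln(1/\epsilon)$. Write $\gamma=\theta/\epsilon$.

If the first implication fails, doubling on $T$ increases $\Phi$ by at least $\gamma\ln2-\gamma/2\ge\gamma/8$. If the second fails, halving increases it by at least $\gamma/4-(\gamma/8)\ln2\ge\gamma/8$. So the process stops within $k$ updates. ∎

Let $K=\lceil C\theta_*^{-1}\ln^2(1/\theta_*)\rceil$ with $C=C(\delta_*)$ large, and suppose that no $K$ tests suffice. Draw independent tests $t_1,\dots,t_K,t'_1,\dots,t'_K$. From the distribution $Q$ of each test, draw $\ell=\lceil\delta_*^{-2}\ln(8K)\rceil$ independent sets.

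Let $\mathcal N$ be the family of measures obtained from $\mu$ by at most $k$ updates on drawn sets. Then $|\mathcal N|\le(4K\ell+1)^k$. Say that $\nu$ *accepts* a test if at most $2\delta\ell$ of its drawn sets have $\nu(T)<\theta/(2\epsilon)$.

Choose $A\in\mathcal A$, depending only on $t_1,\dots,t_K$, that nearly passes none of them. By the inequalities of Chernoff and Hoeffding, the following all hold with probability at least $1/2$.

- $A$ passes at least $\epsilon K/8$ of the tests $t'_i$.
- For each $t_i'$ that $A$ passes, at most $2\delta\ell$ drawn sets have $\mu(A\cap T)<\theta$.
- For each $t_i$, more than $2\delta\ell$ drawn sets have $\mu(A\cap T)<\theta/8$.

In this case Claim 1 gives a $\nu\in\mathcal N$ that accepts no $t_i$ and at least $\epsilon K/8$ of the $t'_i$.

Now exchange each $t_i$ with $t'_i$, together with their drawn sets, independently with probability $1/2$. This changes neither the joint distribution nor $\mathcal N$. A fixed $\nu$ has the above property after the exchanges with probability at most $2^{-\epsilon K/8}$. Therefore
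$$\tfrac12\le(4K\ell+1)^k\,2^{-\epsilon K/8}.$$
This gives $K\le8/\epsilon+64\theta_*^{-1}\ln(1/\epsilon)\log_2(4K\ell+1)$, which is false for large $C$. ∎

## 6 Constructions for the lower bounds

As in Hajnal's construction (see [7]), we attach a small hypergraph of large chromatic number to a dense partite one. We use the following sparsification lemma [9, Lemma 2.1]: for every $r$-graph $B_0$, there is an $r$-graph of girth at least five with the same chromatic number and with a homomorphism to $B_0$. We call it a *sparse lift* of $B_0$.

Call $G$ *layered* if it has a partition $L,X_2,\dots,X_r$ such that every edge is crossing or lies in $L$, and $G[L]$ has girth at least five.

**Lemma 12.** *Let $r\ge3$, and let $H$ have an MTN partition with a special edge. Suppose that every crossing edge shares $r-1$ vertices with another edge. Suppose also that some $z\in V_1$ has $J(z)\cap J(u)\ne\emptyset$ for all $u\in V_1$. Then every embedding of $H$ in a layered $r$-graph maps crossing edges to crossing edges and $V_1$ into $L$.*

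*Proof.* An edge inside $L$ shares at most one vertex with any other edge, which gives the first assertion. Consequently every $u\in V_1$ is mapped into the same part as $z$. This part contains an edge, so it is $L$. ∎

### 6.1 An exponential lower bound on the exponent

**Proof of Theorem 3.** Define $K$ and $U_{i,c}$ as in Section 4, with $t=m$. The parts of $K$ have size $s=r^m$. Let $V_1$ consist of a vertex $z$ and disjoint special edges $\{u_{i,1},\dots,u_{i,r}\}$ for $i\in[m]$. Define $H$ by
$$J(z)=K,\qquad J(u_{i,c})=K[U_{i,c}].$$
This is an MTN partition, and Lemma 12 applies to it.

Let $M=2rk$ with $k$ large, and put $p=\frac12M^{-(r-1)/s^{r-2}}$. Form $P\subseteq[M]^{r-1}$ by keeping each tuple independently with probability $p$. Regard $P$ as an $(r-1)$-partite $(r-1)$-graph.

The expected number of copies of $K$ in $P$ is at most $M^{(r-1)s}p^{s^{r-1}}\le1/2$. Also $pM^{r-2}\ge M^{1/3}/2$. Chernoff's inequality and a union bound therefore give a $K$-free choice of $P$ such that

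- every degree is at least $pM^{r-2}/2$;
- $|P\cap A^{r-1}|\ge pk^{r-1}/2$ for every $k$-set $A\subseteq[M]$.

Let $B_0$ be the Kneser hypergraph whose vertices are the $k$-subsets of $[M]$ and whose edges consist of $r$ pairwise disjoint sets. Alon, Frankl and Lovász [2] proved that $\chi(B_0)\ge j$ whenever $M\ge(j-1)(r-1)+rk$. In particular $\chi(B_0)\ge k$. Let $B$ be a sparse lift of $B_0$, and label each vertex of $B$ by its image.

Take sets $W,X_2,\dots,X_r$ of the same large size. Split each $X_j$ into $M$ equal groups, indexed by $[M]$. Label the vertices of $W$ by the set $[M]$, and put $L=V(B)\cup W$.

The edges of $G$ are those of $B$, together with the following crossing sets. A vertex with label $A$ forms an edge with $x_2,\dots,x_r$ when their group indices form a tuple of $P\cap A^{r-1}$. Then $G$ is layered and $\chi(G)\ge M/(2r)$. Moreover, $G$ is $cp$-dense for some $c=c(r)>0$.

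Suppose that $G$ contains $H$. By Lemma 12, the special edges are mapped to edges of $B$, and the parts of $K$ are mapped into distinct sets $X_j$. The edges through $z$ show that taking group indices gives a homomorphism $K\to P$.

Two vertices in the same part of $K$ differ in some coordinate $i$. They therefore share edges with different vertices of the $i$th special edge. The labels of those vertices are disjoint, so the two group indices differ. Thus the homomorphism is injective, contrary to the choice of $P$.

Hence $G$ is $H$-free. Letting $M\to\infty$ gives $\kappa(H)\ge s^{r-2}/(r-1)$. ∎

### 6.2 A construction for extendible partitions

**Proof of Theorem 5.** Fix $0<\alpha\le1/12$ and let $M\to\infty$. Put
$$p=M^{-1/(d+1)-\alpha},\qquad\ell=\lfloor\alpha\log_2M\rfloor,\qquad\sigma=p2^{-\ell},$$
$$\beta=2^{-4/\alpha},\qquad q=\lceil4\beta^{-2}\ln M\rceil.$$
Let $X=\{0,1\}^q$ and $N=|X|$. Then $\sigma\ge M^{-1/2}$, and $M\le N\le M^D$ for an integer $D=D(\alpha)$. Set $b=2D+1$ and $\Lambda=(D+1)/\alpha$. Fix an integer $m>\max\{d,2^{3\Lambda}\}$.

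Let $V_1$ consist of a vertex $z$ and $m$ disjoint special edges. A *block* is a set $Y+z$, where $Y$ is a partial transversal of size $d$. For each block, add two new disjoint $(r-1)$-sets. Let each of them form an edge with every vertex of the block. This defines $H$, with an extendible partition of width $d$.

*Claim 1:* Every embedding of $H$ in a layered $r$-graph maps $V_1$ into $L$. For each block, it maps one of the two attached sets to a transversal of $X_2,\dots,X_r$.

*Proof.* For $r\ge3$, apply Lemma 12. Let $r=2$. If two vertices of a block are mapped into $L$, then one attached vertex is mapped into $X_2$, since $G[L]$ has no $4$-cycle. The whole block is then mapped into $L$.

Every special edge has a vertex mapped into $L$. A block containing two such vertices shows that $z$ is mapped into $L$. Every other vertex of $V_1$ lies in a block with $z$ and such a vertex from a different special edge. ∎

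Apply Claim 1 to $H$ itself, with any partition whose special edges form a matching. It shows that $H$ is not $r$-partite and that our partition minimizes the number of special edges.

Call $x,y\in X$ *opposite* if they agree in fewer than $\beta q$ coordinates. Kleitman [12] proved that a subset of $X$ of Hamming diameter at most $2k<q$ has at most $\sum_{i\le k}\binom qi$ elements. With Hoeffding's inequality, this shows that
$$\text{a subset of }X\text{ with no opposite pair has size at most }N/M.\tag{6}$$

*Claim 2:* There are sets $S_x\subseteq[M]$, for $x\in X$, with the following properties.

1. Each $S_x$ has size between $\sigma M/2$ and $2\sigma M$. Each point lies in at least $\sigma N/2$ of the sets.
2. If $x$ and $y$ are opposite, then $|S_x\cap S_y|\le b$.
3. If the sets $S_x$ with $x\in I$ pairwise intersect, then $|I|\le M^\alpha pN$.
4. For any $2m+1$ distinct indices, the points lying in more than $d$ of the corresponding sets have at most $\Lambda(2m+1)$ incidences with those sets in total.

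*Proof.* For each $j\in[M]$, independently choose a uniformly random subcube $Q_j\subseteq X$ of codimension $\ell$. For each pair $(x,j)$, toss an independent coin with success probability $p$. Put $j\in S_x$ if $x\in Q_j$ and the coin succeeds. We show that each property holds with probability $1-o(1)$.

Property 1 follows from Chernoff's inequality.

A given subcube contains a given opposite pair with probability at most $\beta^\ell\le M^{-2}$. So the probability that some opposite pair lies in $b$ subcubes is at most $N^2M^{-b}=o(1)$. This proves Property 2.

For Property 3, condition on subcubes for which this last event does not occur. Let $u=\lceil M^\alpha pN\rceil$. By (6), every $u$-subset of $X$ contains at least $(1-\alpha)u/2$ disjoint opposite pairs. The two sets of each pair intersect with probability at most $bp^2$, independently. The failure probability is therefore at most
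$$\Big(\frac{eN}u\Big)^u(bp^2)^{(1-\alpha)u/2}\le\big(e\sqrt b\,(pM)^{-\alpha}\big)^u=o(1).$$

If Property 4 fails, then some $g\le\Lambda(2m+1)+1$ points have $I>\Lambda(2m+1)$ incidences with $2m+1$ of the sets, where $g\le I/(d+1)$. There are boundedly many incidence patterns. The expected number of occurrences of each is at most
$$N^{2m+1}M^gp^I\le M^{D(2m+1)-\alpha I}=o(1).\qquad∎$$

We now define a graph $\Gamma$, in the spirit of Linial's neighborhood graphs [13]. Its vertices are the pairs $(x,A)$ with $A\subseteq S_x$ and $|A|\ge\sigma M/4$. Join $(x,A)$ and $(y,A')$ when
$$A\cap S_y=A'\cap S_x=\emptyset.$$

*Claim 3:* $\chi(\Gamma)\ge M^{1-2\alpha}/(4b+8)$.

*Proof.* Take a proper coloring with $K$ colors. Say that $y$ *blocks* color $c$ at $x$ if no vertex $(x,A)$ of color $c$ has $A\cap S_y=\emptyset$. Let $w_c(x)$ be the least value of $|S_x\cap S_y|$ over all such $y$. The choice $y=x$ is always available, so $w_c(x)\le2\sigma M$.

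For $x\ne y$, the numbers $w_c(x)$ and $w_c(y)$ cannot both exceed $|S_x\cap S_y|$, since that would give an edge of color $c$. By Property 3, at most $M^\alpha pN$ indices have $w_c(x)>0$. By Property 2 and (6), at most $N/M$ have $w_c(x)>b$. Hence
$$\sum_xw_c(x)\le(b+2)M^\alpha pN.$$
So some $x$ satisfies $\sum_cw_c(x)\le K(b+2)M^\alpha p$.

Suppose that this bound is at most $\sigma M/4$. For each color $c$, remove from $S_x$ a set $S_y$ with $y$ attaining $w_c(x)$. The remainder $A$ has size at least $\sigma M/4$, and the vertex $(x,A)$ can have no color. Therefore $K(b+2)M^\alpha p>\sigma M/4$, and the claim follows. ∎

Replace each vertex of $\Gamma$ by $r\chi(\Gamma)$ copies. Let $B_0$ consist of the $r$-sets that project onto an edge of $\Gamma$. In a coloring with fewer than $\chi(\Gamma)$ colors, each vertex has $r$ copies of one color, and these colors agree on some edge of $\Gamma$. Thus $\chi(B_0)\ge\chi(\Gamma)$.

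Let $B$ be a sparse lift of $B_0$. Its vertices are labeled by vertices of $\Gamma$, and every edge contains two vertices with adjacent labels.

Take sets $W,X_2,\dots,X_r$ of the same large size. Split $W$ into $N$ equal groups with labels $(x,S_x)$, and split $X_2$ into $M$ equal groups indexed by $[M]$. Put $L=V(B)\cup W$.

The edges of $G$ are those of $B$, together with the following crossing sets. A vertex with label $(x,A)$ forms an edge with $x_2,\dots,x_r$ when the group index of $x_2$ lies in $A$. Then $G$ is layered. By Property 1, it is $c\sigma$-dense for some $c=c(r)>0$.

*Claim 4:* $G$ is $H$-free.

*Proof.* Suppose that $H$ embeds in $G$. By Claim 1, the special edges are mapped to edges of $B$. In the $i$th one, select two vertices with adjacent labels $(x_i,A_i)$ and $(y_i,A'_i)$. Let $(x_0,A_0)$ be the label of the image of $z$.

For each block formed by $z$ and selected vertices, Claim 1 gives a point of $[M]$ common to the sets in their labels. Let $I$ be the set of these points.

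The $2m+1$ indices $x_0,x_i,y_i$ are distinct. Indeed, $x_i\ne y_i$ by adjacency. If $(x,A)$ is the label of $z$ or of a selected vertex in another edge, then $A$ meets both $A_i$ and $A'_i$. These sets avoid $S_{y_i}$ and $S_{x_i}$ respectively, so $x\notin\{x_i,y_i\}$.

Put $a_i=|I\cap(A_i\cup A'_i)|$. Each point of $I$ lies in at least $d+1$ of the corresponding $2m+1$ sets $S_x$. Property 4 therefore gives $\sum_ia_i\le\Lambda(2m+1)$.

For a lower bound we use the counting argument of Katona and Szemerédi [11]. A uniformly random subset of $I$ contains $I\cap A_i$ and avoids $A'_i$ with probability $2^{-a_i}$. These events are mutually exclusive, because $I\cap A_i\cap A'_j\ne\emptyset$ for $i\ne j$. Hence $\sum_i2^{-a_i}\le1$. By convexity,
$$\sum_ia_i\ge m\log_2m>3\Lambda m\ge\Lambda(2m+1),$$
a contradiction. ∎

Since $\sigma\ge M^{-1/(d+1)-2\alpha}$, Claims 3 and 4 give
$$\kappa(H)\ge\frac{1-2\alpha}{1/(d+1)+2\alpha}.$$
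This is at least $d+1-\eta$ for small $\alpha$. ∎

## 7 Open Problems

Theorem 5 shows that the exponent in Theorem 4 is best possible for every $d\ge2$. We do not know whether the logarithmic factor is needed.

**Question 13.** Under the hypotheses of Theorem 4, is $\chi(G)=O_H(\epsilon^{-d-1})$?

Theorems 1 and 3 leave the base of the exponential undetermined for fixed $r$.

**Question 14.** For fixed $r\ge3$, is the supremum of $\kappa(H)$ over MTN partitions with $m$ special edges equal to $r^{(r-2+o(1))m}$?

The examples in Theorem 3 have exponent at least a constant times $|V(H)|^{r-2}$, while the bound in Theorem 1 can be exponential in $|V(H)|$.

**Question 15.** For fixed $r$, is $\kappa(H)$ bounded by a polynomial in $|V(H)|$ for all $r$-graphs $H$ with chromatic threshold zero?
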